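\documentclass{elsart}
\usepackage{amssymb,amsmath}

\begin{document}
\begin{frontmatter}

\title{Dense Naimark-Sacker Bifurcations and Infinitely Many Attracting Circles in Linearly Coupled Quadratic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where Naimark-Sacker bifurcations accumulate when two quadratic maps are coupled linearly and weakly. If the isolated map has an attracting cycle, there are none at small coupling. If all its cycles are repelling, then arbitrarily close to the uncoupled system there are open parameter sets densely filled with supercritical Naimark-Sacker curves. Generic parameters in these sets have infinitely many coexisting attracting invariant circles. The Naimark-Sacker line of the non-diagonal period-$4$ orbit is also found exactly.
\end{abstract}

\end{frontmatter}

Two identical oscillators that fail to synchronize may settle on motions which neither can perform alone. The simplest of these takes place on an invariant circle born in a Naimark-Sacker (NS) bifurcation. Our aim is to find how abundant such bifurcations are, over all periods, in the model
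\begin{equation}
x_{t+1}=a-x_t^2+b\,(x_t-y_t),\qquad y_{t+1}=a-y_t^2+b\,(y_t-x_t). \label{model}
\end{equation}
We write $F$ for this map, $f_a(x)=a-x^2$ for the isolated map, and $\sigma(x,y)=(y,x)$.

Rech, Beims and Gallas~\cite{rbg} located the NS line $a=b^2+5b/2+5/4$ of the non-diagonal period-$2$ orbit of Eq.~(\ref{model}), and saw the analogous period-$4$ transition numerically. Reick and Mosekilde~\cite{rm} showed that such bifurcations generically accompany period doubling in symmetrically coupled systems. For other couplings, Ref.~\cite{me} treats the NS bifurcation of a fixed point, and Ref.~\cite{cvs} argues for infinitely many sinks at the Feigenbaum point from an approximation of first order in the coupling. Infinitely many attracting circles are known to occur in Newhouse domains of diffeomorphisms~\cite{gss,gst,tomizawa}. Those theorems concern open sets in a space of maps, and do not decide what happens in a given polynomial family. Here we prove the following, with no genericity assumption on the model.

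\begin{itemize}
\item[(i)] \emph{The NS line of the non-diagonal period-$4$ orbit is given by Eqs.~(\ref{p4}) and (\ref{p4ns}) below.}
\item[(ii)] \emph{If $f_{a_*}$ has an attracting cycle, then all periodic orbits of $F$ are hyperbolic for $(a,b)$ near $(a_*,0)$.}
\item[(iii)] \emph{If $a_*\in[-1/4,2]$ and all cycles of $f_{a_*}$ are repelling, then every neighborhood of $(a_*,0)$ contains, on each side of the axis $b=0$, a nonempty open set $U$ with two properties. For every $N$, supercritical NS bifurcations of orbits of period greater than $N$ occur on a dense subset of $U$. For a residual set of parameters in $U$, the map $F$ has infinitely many pairwise disjoint attracting circles, of unbounded periods.}
\end{itemize}

The main result is (iii). It applies to the Feigenbaum point, to $a_*=2$, and to a set of values $a_*$ of positive Lebesgue measure~\cite{jakobson}. Together, (ii) and (iii) cover all of $[-1/4,2]$ except the countably many values with a neutral cycle.

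The proof borrows several ideas. Rescaling of return maps to the Mira map was developed for homoclinic tangencies in Refs.~\cite{tatjer,gst}. We apply it to critical homoclinic orbits of repellers, a configuration studied in Ref.~\cite{artigue}. To make such orbits persistent we use a blender~\cite{bd}, built from a recurrent compact set in the manner of Ref.~\cite{my}. Dujardin~\cite{dujardin} and Taflin~\cite{taflin} obtained robust bifurcations near complex product maps by making critical values meet a blender, and Berger~\cite{berger} combined blenders, sources and folds to create sinks. The final Baire argument is Newhouse's~\cite{newhouse}. The difficulty in our case is that only the two real parameters $a$ and $b$ may be varied.

Recall that an NS bifurcation is \emph{supercritical} when a pair of multipliers $\omega,\bar\omega$ crosses the unit circle transversally, $\omega^k\ne1$ for $k\le4$, and the first Lyapunov coefficient is negative. An attracting circle then exists for an adjacent open set of parameters~\cite{kuz}. By an \emph{attracting circle of period $N$} we mean a closed $C^1$ curve, disjoint from its first $N-1$ images, which is invariant and normally attracting for $F^N$, and near which $F^N$ is a diffeomorphism. Such circles persist under small changes of the parameters~\cite{hps}.

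\medskip

Low periods are best handled in the variables $u=2b-x-y$ and $d=x-y$. Then $\sigma$ changes the sign of $d$, and Eq.~(\ref{model}) becomes
\[
u\mapsto \tfrac12(u^2+d^2)-2bu+2b^2+2b-2a,\qquad d\mapsto ud .
\]
The Jacobian matrix has rows $(u-2b,\,d)$ and $(d,\,u)$. A non-diagonal fixed point of $G=\sigma F^m$ is a fixed point of $G^2=F^{2m}$, whose multipliers are the squares of the eigenvalues of $DG$. For $m=1$ we have $u=-1$, and $DG$ has trace $-2b$ and determinant $4a-4b^2-10b-4$. This returns the line of Ref.~\cite{rbg}.

For $m=2$ the orbit $(u_0,d_0)\to(u_1,d_1)\to(u_0,-d_0)$ satisfies $u_0u_1=-1$. Put $e=u_0+u_1$ and define $q>0$ by $d_0^2=q(1+u_1^2)$, so that $d_1^2=q(1+u_0^2)$. The difference and the sum of the two equations for $u$ give
\begin{equation}
4b=2+e-qe,\qquad 4a=(e-2b)^2+4b+1+2q. \label{p4}
\end{equation}
At $q=0$ this is the curve $4a=4b^2-4b+5$ on which the orbit is born~\cite{rbg}. Multiplying the two Jacobian matrices, we find
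\[
\tau\equiv\operatorname{tr}DG=2b(2b-e),\qquad \det DG=\tau-1+q(e^2+4)(e^2+1-2be-q).
\]
The eigenvalues of $DG$ are therefore non-real and of unit modulus exactly when
\begin{equation}
q\,(e^2+4)(e^2+1-2be-q)=2-\tau,\qquad q>0,\quad |\tau|<2. \label{p4ns}
\end{equation}
After $b$ is eliminated, this equation is quadratic in $q$. We have thus obtained (i), the line being defined by its eigenvalues as in Ref.~\cite{rbg}.

To prove (ii), let $A$ be the attracting cycle of $f=f_{a_*}$, and let $E$ be the set of points whose orbits are bounded and not attracted to $A$. The set $E$ is compact, forward invariant and uniformly expanding~\cite{dmvs}. If $R$ is the largest modulus of a coordinate on a cycle of $F$, then $R^2-|a|-2|b|R\le R$, so the cycles are uniformly bounded. Each coordinate of a cycle is hence a periodic pseudo-orbit of $f$, with errors tending to zero as $(a,b)\to(a_*,0)$. Its limit points are chain recurrent for $f$, and so belong to $A\cup E$.

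For $(a,b)$ near $(a_*,0)$, every cycle of $F$ therefore stays close to one of the four disjoint sets $A\times A$, $A\times E$, $E\times A$, $E\times E$. On these sets a fixed iterate of $f\times f$ has diagonal derivative, with entries of modulus below $1/2$ on $A$ and above $2$ on $E$. The resulting contraction, expansion and cone conditions survive small perturbations. Every cycle is thus a sink, a saddle or a source.

\medskip

The proof of (iii) rests on a single configuration. Let $H_\lambda$ be a real-analytic family of plane maps with two parameters $\lambda$. Let $P(\lambda)$ be a repelling focus, that is, a fixed point with eigenvalues $\rho e^{\pm i\theta}$, where $\rho>1$ and $0<\theta<\pi$. By Poincar\'e's theorem there is a chart around $P$, analytic in $\lambda$, in which $H_\lambda$ is the linear map $L=\rho R_\theta$, with $R_\theta$ the rotation by $\theta$. The chart extends to any disc $B$ around $P$ which the local inverse of $H_\lambda$ contracts into itself.

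We say that there is a \emph{connection} at $\lambda_0$ if an iterate $T=H^j$ sends a point $w\in B$ to $P$ and has a fold at $w$. A fold means that $DT(w)$ has rank one and that $\det DT$ has nonzero derivative along its kernel. The critical points near $w$ then form a curve transverse to the kernel, whose image is a smooth arc $\gamma_\lambda$. Let $\mu(\lambda)$ be the signed distance from $P(\lambda)$ to $\gamma_\lambda$. The connection is \emph{regular} if $d\mu$ and $d\theta$ are linearly independent at $\lambda_0$.

Regularity does not depend on coordinates. It is unaffected by increasing $j$, or by replacing $(w,j)$ with $(L^{-i}w,j+i)$, so $w$ may be taken arbitrarily close to $P$. A regular connection persists along the curve $\mu=0$, on which $\theta$ is a coordinate.

Near a regular connection the dynamics is governed by the Mira map
\[
M_{C,\beta}(X,Y)=(Y,\;C+\beta Y-X^2).
\]

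\begin{itemize}
\item[(A)] \emph{Suppose $H$ has a regular connection at $\lambda_0$, and fix a compact set of $(X,Y,C,\beta)$. For large $k$ there are local diffeomorphisms $(C,\beta)\mapsto\lambda$ with images shrinking to $\lambda_0$, and analytic coordinates $(X,Y)$ on domains shrinking to $w$, in which $H^{k+j}_\lambda$ tends to $M_{C,\beta}$ with all derivatives as $k\to\infty$.}
\end{itemize}

We work in the chart, where $P=0$. Near $(w,\lambda_0)$ the equation $\det DT_\lambda(z)=0$ defines a three-dimensional analytic manifold $\Sigma$. On $\Sigma$ let the unit vectors $v$ and $r$ span the kernel and the range of $DT$, and write $v=R_\varphi r$. With $\perp$ denoting rotation by $\pi/2$,
\begin{equation}
\begin{split}
T_\lambda(z+xv+yv^\perp)=T_\lambda(z)&+\big[\alpha y+O(x^2+y^2)\big]\,r\\
&+\big[\delta x^2+O(|xy|+y^2+|x|^3)\big]\,r^\perp ,
\end{split}\label{taylor}
\end{equation}
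where $\alpha,\delta,\varphi$ are analytic on $\Sigma$ and $\alpha\delta\neq0$.

The map $(T,\theta):\Sigma\to\mathbb R^3$ is a local diffeomorphism at $(w,\lambda_0)$. Indeed, a tangent vector $(\dot z,\dot\lambda)$ in its kernel has $d\mu(\dot\lambda)=d\theta(\dot\lambda)=0$, so $\dot\lambda=0$. Then $\dot z$ is tangent to the critical curve, along which $DT$ is injective.

Put $\Lambda=\rho^k$ and
\[
s_1=-\frac1{\alpha\delta\Lambda^2},\qquad s_2=\frac{s_1}{\alpha\Lambda},\qquad \psi=\frac{\beta}{\alpha\Lambda},
\]
and let $n_k$ be an integer nearest to $k\theta(\lambda_0)/2\pi$. Consider on $\Sigma$ the equations
\begin{equation}
T_\lambda(z)=L^{-k}(z+Cs_2v^\perp),\qquad \theta(\lambda)=(2\pi n_k+\varphi+\psi)/k. \label{center}
\end{equation}
For bounded complex $(C,\beta)$, the right-hand sides tend to $0$ and $\theta(\lambda_0)$ uniformly on a fixed small complex neighborhood of $(w,\lambda_0)$. Hence Eqs.~(\ref{center}) have a solution $(z,\lambda)$, real-analytic in $(C,\beta)$, which tends to $(w,\lambda_0)$.

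Introduce $(X,Y)$ through the point $z+s_1Xv+s_2Yv^\perp$. By Eqs.~(\ref{taylor}) and (\ref{center}), its image under $H^{k+j}=L^kT$ is
\[
z+Cs_2v^\perp+\Lambda R_\psi\Big(\big[\alpha s_2Y+O(\Lambda^{-4})\big]v+\big[\delta s_1^2X^2+O(\Lambda^{-5})\big]v^\perp\Big).
\]
Since $\Lambda\alpha s_2=s_1$ and $\Lambda\delta s_1^2=-s_2$, the coordinates of the image are $Y+O(\Lambda^{-1})$ and $C+\beta Y-X^2+O(\Lambda^{-1})$. These estimates hold on bounded complex sets, so all derivatives converge as well.

It remains to see that $(C,\beta)\mapsto\lambda$ has injective derivative. If $\dot\lambda=0$, then $\dot z$ is tangent to the critical curve, and the first of Eqs.~(\ref{center}) gives
\[
DT\,\dot z+O(|\dot z|/\Lambda)=\dot C\,s_2\Lambda^{-1}R_{-\psi}r^\perp .
\]
The component along $R_{-\psi}r$ forces $\dot z=0$ for large $k$. Then $\dot C=0$, and the second equation gives $\dot\beta=0$. This proves (A).

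\medskip

Let $Z$ be the set of $(a,b)$ at which some iterate $F^N$ has a regular connection. Given such a connection, let $K$ be the closure of the union of the $F$-orbits of the points $L^{-i}w$, $i\geq 0$. Every point of the compact set $K$ eventually falls on the repelling cycle of $P$.

\begin{itemize}
\item[(B)] \emph{Every point of $Z$ is a limit of supercritical NS bifurcations with periods tending to infinity. The orbits of the circles born there lie arbitrarily close to $K$.}
\end{itemize}

At a fixed point $(p,p)$ of $M$ the Jacobian matrix has trace $\beta$ and determinant $2p$. On the segment $C=3/4-\beta/2$, $|\beta|<2$, there is a fixed point with $p=1/2$ and eigenvalues $\omega,\bar\omega$ of unit modulus. The crossing is transversal because $\partial p/\partial C=1/(2-\beta)$. For $\beta\ne0,-1$ there is no strong resonance. The deviation from $p$ obeys
\[
x_{t+2}-\beta x_{t+1}+x_t=-x_t^2 .
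\]
Substitute $x=\zeta+\bar\zeta+h_{20}\zeta^2+h_{11}\zeta\bar\zeta+\bar h_{20}\bar\zeta^2+\cdots$, with normal form $\zeta\mapsto\omega\zeta(1+\ell|\zeta|^2)+\cdots$. The terms in $\zeta^2$, $\zeta\bar\zeta$ and $\zeta^2\bar\zeta$ give
\[
h_{20}=\frac{\bar\omega^2}{(2-\beta)(1+\beta)},\qquad h_{11}=\frac{-2}{2-\beta},\qquad (\omega^2-1)\,\ell=-2(h_{20}+h_{11}).
\]
Using $\operatorname{Re}\,[1/(\omega^2-1)]=-1/2$ and $\operatorname{Re}\,[\bar\omega^2/(\omega^2-1)]=(1-\beta^2)/2$, we obtain
\[
\operatorname{Re}\ell=\frac{\beta-3}{2-\beta}<0 .
\]
The bifurcation is supercritical. This is an open condition, so by (A) the map $F^{N(k+j)}$ has a curve of such bifurcations for every large $k$.

The orbit of the rescaled domain follows $K$ until it returns. The point $w$ is isolated in $K$ and is not periodic, so its vicinity is visited only once per return. The period is therefore exactly $N(k+j)$, and (B) follows.

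\medskip

Next we find regular connections at zero coupling. Three known facts about $f_a$ are needed.

First, parameters with an attracting cycle are dense in $[-1/4,2]$~\cite{gs,lyubich}. A parameter with an attracting cycle of period $n$ lies in a renormalization window of period $n$. This is an interval homeomorphic to $[-1/4,2]$, $a\leftrightarrow C$, on which, for $C>-1/4$, the restriction of $f_a^n$ to an interval around $0$ is topologically conjugate to $f_C$ on its invariant interval~\cite{dh,milnor}. Second, if $f_a^j(0)$ lies on a repelling cycle, at the point $p(a)$, then $f_a^j(0)-p(a)$ has nonzero derivative in $a$~\cite{dh}. Third, the complex curve of pairs $(a,p)$ with $p$ of exact period $n$ is irreducible~\cite{bousch,bt}.

\begin{itemize}
\item[(C)] \emph{The family $M$ has regular connections at points $(C_l,0)$ with $C_l\uparrow2$. Under the hypothesis of (iii), the point $(a_*,0)$ is a limit of points of $Z$ with $b>0$, and also of points of $Z$ with $b<0$.}
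\end{itemize}

For $C$ near $2$ let $p(C)\approx1$ be the orientation-reversing fixed point of $f_C$. The preimages of $0$ under the branch $\sqrt{C-x}$ converge to $p$. The preimages of $p$ under the branch $-\sqrt{C-x}$ converge from the right to the other fixed point. The point $f_C^2(0)$ equals that fixed point at $C=2$ and lies to its right for $C$ slightly below $2$. By the intermediate value theorem there are $C_l\uparrow2$ for which the orbit of $0$ lands on $p$.

At $C=C_l$ we thus have a point $x_0$, arbitrarily close to $p$, whose orbit passes once through $0$ and reaches $p$ at a time $j$. For $\beta=0$ we have $M^2=f_C\times f_C$, and $P=(p,p)$ is a repelling focus with $\theta=\pi/2$. The map $M^{2j}$ has a fold at $w=(x_0,p)$ and sends $w$ to $P$. On the axis $\beta=0$ the arc $\gamma$ is vertical, and its abscissa is a point of the critical orbit of $f_C$. Hence $\partial_C\mu\ne0$ by the second fact. Also $\partial_C\theta=0$, while $2\rho\cos\theta=\beta$ gives $\partial_\beta\theta\neq0$. The connection is regular.

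We turn to $F$. By the first fact, $a_*$ is a limit of parameters with attracting cycles. Their periods tend to infinity, since $f_{a_*}$ has only repelling cycles. The lengths of the corresponding windows tend to zero. Otherwise infinitely many of them would share an interval, consisting of infinitely renormalizable maps and so containing no map with an attracting cycle. Every neighborhood of $a_*$ therefore contains a whole window. Passing to a subwindow, we may suppose its period $n=2m$ to be even.

Let $a_l$ be the parameter of this window that corresponds to $C_l$. The fixed point $p$ corresponds to a repelling cycle $p_0,\dots,p_{n-1}$ of $f_{a_l}$ with negative multiplier. There is a point $x_0$ near $p_0$ whose orbit under $f_{a_l}^n$ passes once through $0$ and lands on $p_0$. For $b=0$, the point $P=(p_0,p_m)$ is fixed by $G=\sigma F^m$, and $G^2=f_a^n\times f_a^n$. The matrix $DG(P)$ has zero trace and determinant $-\prod_t f_a'(p_t)>1$, so $P$ is a repelling focus with $\theta=\pi/2$. Exactly as for $M$, the point $w=(x_0,p_m)$ gives a connection with $\partial_a\mu\ne0$ and $\partial_a\theta=0$.

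The trace of $DG$ is the sum of the off-diagonal entries of $DF^m$. To first order in $b$, a term in this sum uses the off-diagonal entry $-b$ of $DF$ exactly once. Therefore
\begin{equation}
2\rho\cos\theta=-bS+O(b^2),\qquad S=\sum_{t\bmod n}\ \prod_{i=1}^{m-1}f_a'(p_{t+i}). \label{S}
\end{equation}
This first-order rotation is the mechanism found in Refs.~\cite{rm,cvs}. We must show that it does not vanish.

The sum $S$ is a polynomial in $(a,p_0)$. For large $a$ there is a cycle of exact period $n$ with one point asymptotic to $-\sqrt a$ and all others asymptotic to $+\sqrt a$. Exactly $m-1$ of the $2m$ products in Eq.~(\ref{S}) contain the exceptional point, so on this cycle $S\sim2(-2\sqrt a)^{m-1}\neq0$. By the third fact, $S$ has only finitely many zeros on the curve of period-$n$ points. Thus $\partial_b\theta\ne0$ for all but finitely many $l$, and for these $l$ the connection of $G$ is regular.

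The curve $\mu=0$ through $(a_l,0)$ is a graph over $b$, and $\theta\ne\pi/2$ on it for small $b\ne0$. There $P$ is also a focus of $G^2=F^n$, with angle $\pm2\theta$, and the connection is regular for $F^n$. This proves (C).

\medskip

Connections occur on curves, and we must now show that these curves fill open sets densely. On $(-2,2)^2$ use the angular coordinates
\[
X=-2\cos\pi\xi,\qquad Y=-2\cos\pi\eta,\qquad 0<\xi,\eta<1.
\]
In them $f_2$ is the tent map $\xi\mapsto2\|\xi\|$, where $\|\cdot\|$ is the distance to the nearest integer. The map $M_{2,0}^{2N}$ sends each open dyadic square of side $2^{-N}$ affinely onto $(0,1)^2$, preserving the modulus of slopes.

Put $Q=[1/32,31/32]^2$ and $Q'=[1/64,63/64]^2$. Call an arc \emph{admissible} if it lies in $Q$ and is a graph $\eta(\xi)$ over an interval of length $1/32$, with
\[
1/\sqrt2\le|\eta'|\le\sqrt2,\qquad |\eta''|\le\kappa .
\]
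The constant $\kappa$ is fixed in the following blender property.

\begin{itemize}
\item[(D)] \emph{There are $\kappa>0$ and finitely many inverse branches $g_i$ of iterates of $M_{2,0}$ with the following property. Let $\varepsilon>0$ be small, and let $H$ be sufficiently $C^2$-close to $M_{2-\varepsilon,0}$. Then the continuations of the $g_i$ for $H$ map $Q'$ into itself with Lipschitz constant at most $1/2$, and every admissible arc contains the image of an admissible arc under some $g_i$.}
\end{itemize}

Consider first a straight admissible segment, of slope $s$. Choose an interior point $(\xi_0,\eta_0)$ on it with $\xi_0$ dyadic. For large $N\ge7$, parametrize the nearby part by
\begin{equation}
\xi=\xi_0+2^{-N}t,\qquad \eta=\eta_0+2^{-N}st . \label{seg}
\end{equation}
Then $\|2^N\xi\|=\|t\|$. As $t$ runs over $[1/4,3/4]$, the inequality $\|2^N\eta\|\le1/32$ holds on at most one subinterval, of length at most $\sqrt2/16$. There remains a $t$-interval of length $1/5$ on which both $\|2^N\xi\|$ and $\|2^N\eta\|$ exceed $1/32$. This piece lies in one dyadic square. Its image under $M_{2,0}^{2N}$ is a segment of slope $\pm s$ in the interior of $Q$, lying over an interval longer than $1/32$.

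This suffices when $1/\sqrt2<|s|<\sqrt2$. For the two extreme values of $|s|$ we need a piece whose slope moves inward when $\varepsilon$ is switched on. To first order, one step of $f_{2-\varepsilon}$ replaces the angle $\pi\xi$ by $2\pi\xi-\varepsilon/(2\sin2\pi\xi)$, up to sign and multiples of $2\pi$. On compact subsets of an open dyadic interval of length $2^{-N}$, the derivative of the $N$th iterate therefore has modulus
\[
2^N\Big[1+\frac\varepsilon2\sum_{j=1}^N\frac{\cos2^j\pi\xi}{\sin^22^j\pi\xi}+O(\varepsilon^2)\Big]=2^N\Big[1-\frac\varepsilon4W_N(\xi)+O(\varepsilon^2)\Big].
\]
Here we used $\cos2u/\sin^22u=\frac12\csc^2u-\csc^22u$, and
\[
W_N(\xi)=-\csc^2\pi\xi+\sum_{j=1}^{N-1}\csc^22^j\pi\xi+2\csc^22^N\pi\xi .
\]
Thus $M_{2-\varepsilon,0}^{2N}$ multiplies the modulus of the slope at $(\xi,\eta)$ by
\begin{equation}
1+\frac\varepsilon4\big[W_N(\xi)-W_N(\eta)\big]+O(\varepsilon^2). \label{steer}
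\end{equation}

Both extreme slopes are irrational, so at most one point of the segment has two dyadic coordinates. Choose $\xi_0$ dyadic and $\eta_0$ not dyadic. A nonzero value of $\|2^N\eta_0\|$ below $1/4$ doubles at the next step, so $\|2^N\eta_0\|\ge1/4$ for infinitely many $N$. Take such an $N$, and let $1/25\le t\le1/8$ in Eq.~(\ref{seg}). Then $\|2^N\xi\|=t>1/32$ and $\|2^N\eta\|\ge1/4-\sqrt2/8>1/32$. The image again lies in the interior of $Q$, and both of its projections are longer than $1/32$.

Fix $j_0\geq1$ such that $2^{j_0}\xi_0$ is an integer. The term $j=j_0$ shows that $W_N(\xi)\ge c\,4^N$ for large $N$, with $c>0$. On the other hand, for $0\le j\le N$,
\[
\|2^j\eta_0\|\ge2^{j-N}/4,\qquad\text{and hence}\qquad \|2^j\eta\|\ge(1-1/\sqrt2)\,\|2^j\eta_0\| .
\]
So $4^{-N}W_N(\eta)$ is at most a constant times $\sum_{j\le N}4^{-N}\|2^j\eta_0\|^{-2}$. The $j$th term is at most $16\cdot4^{-j}$ and tends to zero for fixed $j$. By dominated convergence, $W_N(\eta)\le o(4^N)$. For a suitable large $N$, the bracket in Eq.~(\ref{steer}) is therefore positive on the whole piece. Exchanging the roles of $\xi$ and $\eta$ gives a piece on which it is negative. We use the first choice when $|s|=1/\sqrt2$ and the second when $|s|=\sqrt2$.

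Each admissible segment now has an assigned branch. The same branch serves all admissible arcs in a $C^1$-neighborhood of that segment, for all small $\varepsilon>0$. That is, the image contains a graph over an interval of length $1/32$, lying in the interior of $Q$, whose slopes satisfy the required bounds with a margin of order $\varepsilon$. The set of admissible segments is compact, so finitely many of these neighborhoods cover it. They cover all admissible arcs once $\kappa$ is small enough.

Fix such a $\kappa$. The second derivative of the image is at most $2^{-N}\kappa+O(\varepsilon)$, which is below $\kappa/2$ for small $\varepsilon$. A dyadic square of side $2^{-N}\le1/128$ that meets $Q$ lies in the interior of $Q'$. Hence the finitely many inverse branches contract $Q'$ into its interior. For fixed $\varepsilon$, all these inequalities hold with a uniform margin, and so persist for nearby maps $H$. This proves (D).

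\medskip

We can now make the connections of (C) persistent.

\begin{itemize}
\item[(E)] \emph{There is a disc $U_0$ in the $(C,\beta)$-plane such that every analytic family $H$ sufficiently $C^4$-close to $M$ on $[-3,3]^2\times\overline{U_0}$ has regular connections on a dense subset of $U_0$.}
\end{itemize}

At $\lambda=(C,\beta)=(2,0)$ the focus of $M$ is $(\xi,\eta)=(2/3,2/3)$. Near it, $M$ is the affine map $(\xi,\eta)\mapsto(\eta,2-2\xi)$. The inverse of this map contracts the ellipse
\[
B:\quad 2(\xi-2/3)^2+(\eta-2/3)^2\le1/64
\]
into itself, and the linearizing chart is affine on $B$. Let $I$ be the segment, in this chart, that corresponds to $\xi=\eta$, $|\xi-2/3|\le1/20$. The chart depends analytically on $\lambda$. So for $\lambda$ near $(2,0)$, any curve $C^2$-close to $I$ in the chart is, in angular coordinates, a graph inside $Q$ with slope near $1$ and $|\eta''|<\kappa/2$. Its middle part is admissible.

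Choose $V$ so that $|\partial_\lambda P|<V$ and $|\partial_\lambda g_i|<V/2$ on $Q'$, for $\lambda$ near $(2,0)$. Since each $g_i$ contracts by $1/2$, induction shows that all the points
\begin{equation}
z_n(\lambda)=g_{i_1}\circ\cdots\circ g_{i_n}\big(P(\lambda)\big) \label{zn}
\end{equation}
satisfy $|\partial_\lambda z_n|\le V$. This remains true for families near $M$.

Take $C_l=2-\varepsilon$ from (C), with $\varepsilon$ small enough for (D) and for the preceding remarks. On the curve of regular connections through $(C_l,0)$, choose $\lambda_1$ with $\theta(\lambda_1)/\pi$ irrational, so close to $(C_l,0)$ that (D) holds for all maps near $M_{\lambda_1}$.

At $\lambda_1$ the arc $\gamma$ passes through the origin of the chart. The map $L^k$ rotates it by $k\theta$ and divides its curvature by $\rho^k$. Along a suitable sequence of $k$, a piece of $L^k\gamma$ therefore converges to $I$ in $C^2$. Call this piece $\Gamma_\lambda$ when written in angular coordinates. It consists of fold values of $M^{j+k}$, and its middle part is admissible.

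Let $\lambda$ pass through $\lambda_1$ with unit speed along the level curve of $\theta$. By regularity, $\dot\mu\ne0$. The relevant points of $\gamma$ are of size $O(\rho^{-k})$, so their images under $L^k$ have velocity $L^k\dot\gamma+O(k)$. The normal component has modulus $\rho^k(|\dot\mu|+o(1))$, with $\mu$ measured in the chart. Passing to angular coordinates multiplies it by a factor bounded away from zero and adds a bounded term. We can thus fix $k$ so large that every point of $\Gamma_\lambda$ has normal speed greater than $V+1$.

The following conditions are open, both in $\lambda$ and in the family: the validity of (D), the bounds involving $V$, the inequality $d\theta\ne0$, the presence of a fold arc in $B$ whose image $\Gamma_\lambda$ has an admissible middle part, and the lower bound on the normal speed of $\Gamma_\lambda$ along level curves of $\theta$. They hold on a small disc $U_0$ around $\lambda_1$ for every family $H$ close to $M$.

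Take such a family and any $\lambda_0\in U_0$. Applying (D) repeatedly gives indices $i_1,i_2,\dots$ such that each set $g_{i_1}\circ\cdots\circ g_{i_n}(Q')$ meets the middle part of $\Gamma_{\lambda_0}$. The points $z_n(\lambda_0)$ of Eq.~(\ref{zn}) then converge to a point of this middle part. Let $D_n(\lambda)$ be the signed distance from $z_n(\lambda)$ to $\Gamma_\lambda$. For large $n$ it is defined on a fixed neighborhood of $\lambda_0$, and $D_n(\lambda_0)\to0$. Along the level curve of $\theta$ we have $|\dot D_n|\ge1$. Hence $D_n$ vanishes at parameters tending to $\lambda_0$.

At such a parameter $z_n$ is a fold value. A further iterate of $H$ carries a neighborhood of $z_n(\lambda)$ diffeomorphically to a neighborhood of $P(\lambda)$. This gives a connection whose function $\mu$ is a nonvanishing multiple of $D_n$. Since $\mu$ has nonzero derivative along the level curve of $\theta$, the connection is regular. This proves (E).

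\medskip

We now assemble the proof of (iii). By (C), the given neighborhood of $(a_*,0)$ contains a point of $Z$ with $b$ of either prescribed sign. Apply (A) at this point, with the compact set of (E). For large $k$ the rescaled iterate of $F$ has regular connections on a dense subset of $U_0$, and these are regular connections of an iterate of $F$ itself. The image $U$ of $U_0$ in the $(a,b)$-plane is open, lies as close as we please to the chosen point, and has $Z\cap U$ as a dense subset. By (B), supercritical NS bifurcations of arbitrarily high period are dense in $U$.

Suppose that an open set $O\subset U$ carries $n$ continuously varying attracting circles with disjoint orbits. Any nonempty open part of $O$ contains a point of $Z$. The corresponding set $K$ misses the orbits of the $n$ circles, because an attracting circle cannot contain a repelling cycle. By (B), there is a nearby open set carrying one more attracting circle, of higher period, whose orbit is disjoint from the others. A maximal collection of disjoint open sets of this kind has dense union in $O$.

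Starting from $U$ and repeating this step in each set obtained, we get open dense subsets $O_1\supset O_2\supset\cdots$ of $U$. Their intersection is residual. At each of its points $F$ has infinitely many pairwise disjoint attracting circles of increasing periods, which completes the proof of (iii).

\medskip

In summary, apart from the values of $a$ with a neutral cycle, the isolated map decides whether NS bifurcations occur at arbitrarily weak coupling. They are absent when it has an attracting cycle. When all its cycles are repelling they fill nearby open sets densely, and produce infinitely many coexisting circles. The motion on each individual circle may be quasiperiodic or frequency-locked, and we have not shown that infinitely many circles can be quasiperiodic at once. We also leave open whether the parameters with infinitely many circles have positive area.

\end{document}
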